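\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}

\title{A short proof of universality for the largest eigenvalue\\
of rank one deformed Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of F\'eral and P\'ech\'e, which says that the largest
eigenvalue of a Wigner matrix with shifted mean fluctuates as in the Gaussian case below, at and
above the phase transition. The three regimes, for complex and for real matrices, all follow from
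one inequality. It compares a product of traces of total degree $L$ with its Gaussian counterpart,
with an error factor $L/N$. To prove it we expand around the Gaussian law and use that every term
of Wick's formula is nonnegative. No local law, classification of paths or earlier universality
theorem is needed.
\end{abstract}

\section{Introduction: the model and the theorems}

We consider the deformed Wigner matrices
\[
M_N=\frac1{\sqrt N}W_N+A_N ,
\]
where every entry of the $N\times N$ matrix $A_N$ equals $\theta/N$, for a fixed $\theta\ge0$. The
matrix $W_N=(W_{ij})$ is complex Hermitian ($\beta=2$) or real symmetric ($\beta=1$), and we assume
that
\begin{itemize}
\item[(i)] the entries $W_{ij}$, $i\le j$, are independent and centered;
\item[(ii)] for $i<j$, $\E|W_{ij}|^2=\sigma^2>0$, and $\E W_{ij}^2=0$ in the complex case;
\item[(iii)] for $i<j$, $\E W_{ij}^3=\E W_{ij}^2\overline{W_{ij}}=0$;
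\item[(iv)] there is a constant $\kappa$ such that $\E|W_{ij}|^{2q}\le(\kappa q)^q$ for all
$N,i,j$ and $q\ge1$.
\end{itemize}
The entries need not have the same law. These conditions cover the complex and the real ensembles
of F\'eral and P\'ech\'e \cite{FP}, who assume symmetric laws where we only ask for (iii). We write
$W_N^G$ for the GUE or GOE matrix with off-diagonal variance $\sigma^2$ and diagonal variance
$2\sigma^2/\beta$. A superscript $G$ on any other quantity means that $W_N$ has been replaced by
$W_N^G$.

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $M_N$. In the Gaussian case they undergo
the phase transition discovered for covariance matrices in \cite{BBP}. For $\theta>\sigma$ put
\[
\rho_\theta=\theta+\sigma^2/\theta,\qquad \sigma_\theta^2=\sigma^2(1-\sigma^2/\theta^2).
\]

\begin{theo}[\cite{Pe,BV,CDF}]\label{gauss}
The following limits hold in distribution as $N\to\infty$, for each fixed $k\ge1$.
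\begin{itemize}
\item If $\theta>\sigma$, then $N^{1/2}(\lambda_1^G-\rho_\theta)$ converges to
$\mathcal N(0,2\sigma_\theta^2/\beta)$.
\item If $\theta<\sigma$, then $\big(\sigma^{-1}N^{2/3}(\lambda_j^G-2\sigma)\big)_{j\le k}$
converges to the joint Tracy--Widom law $F^{TW}_{\beta,k}$, which is the limit for $\theta=0$.
\item If $\theta=\sigma$, the same vector converges to the negatives of the $k$ lowest eigenvalues
of the stochastic Airy operator of parameter $\beta$ with Neumann boundary condition. For $\beta=2$
and $k=1$ this is the critical law of \cite{BBP,Pe}, denoted by $F_3^{TW}$ in \cite{FP}.
\end{itemize}
\end{theo}

For $\beta=2$ and $k=1$ this is due to P\'ech\'e \cite{Pe}. The last two points are contained in
\cite[Theorem 1.5]{BV}, and the first point for $\beta=1$ is the Gaussian case of the fluctuation
theorem of \cite{CDF}. Our aim is a simple proof that these limits are universal.

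\begin{theo}\label{main}
For every $\theta\ge0$ and every complex or real ensemble satisfying (i)--(iv), all the conclusions
of Theorem \ref{gauss} hold with $\lambda_j$ in place of $\lambda_j^G$.
\end{theo}

This contains the main theorem of \cite{FP} (Theorem 1.3 there) and its two companions on the $k$
largest eigenvalues (Theorems 1.4 and 1.5). The limiting distribution functions in those statements
are continuous, so the convergence holds at every point. The factor $\sigma^{-1}$, which is not
displayed in \cite{FP}, is needed when $\sigma\ne1$.

Let us describe the earlier proofs. F\'eral and P\'ech\'e extend the enumeration of paths by their
self-intersections developed in \cite{SS1,SS2,Sos}. They need one analysis for $\theta>\sigma$,
another for $\theta=\sigma$, and a gluing procedure for products of traces. A second approach goes
through resolvents. Knowles and Yin \cite{KY} treat $\theta\ne\sigma$ by an isotropic local law,
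which rests on the local semicircle law and on Green function comparison \cite{EYY}. For undeformed
matrices, recent alternatives include loop equations \cite{BH} and an operator limit obtained from
local laws \cite{Kw}. A third approach, going back to Feldheim and Sodin \cite{FS}, expands
Chebyshev moments in reduced diagrams. Liu and Zou \cite{LZ} use it for subcritical and critical
deformations: they estimate the Gaussian diagram functions, find their asymptotics, and then pass
to sub-Gaussian entries. Outliers are studied by related expansions in \cite{GLZ}. Several of these
works cover models much more general than ours.

We keep the traces of high powers, but we never compute their asymptotics. Fix $\rho\ge1$. For a
vector $\ell=(\ell_1,\dots,\ell_k)$ of positive integers, set
\[
L=\ell_1+\dots+\ell_k,\qquad Z(\ell)=\E\prod_{r=1}^k\Tr(M_N/\rho)^{\ell_r}.
\]
All the non-Gaussian content of Theorem \ref{main} lies in the following inequality.

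\begin{theo}\label{comp}
Let $\sigma=1$. There are constants $c,C>0$, depending only on $k$, $\rho$ and $\kappa$, such that
for all $\theta\ge0$ and $L\le cN$,
\[
|Z(\ell)-Z^G(\ell)|\le C\,\frac LN\,Z^*,\qquad\text{where }\quad
Z^*=\max_{\ell_r\le\ell'_r\le2\ell_r}Z^G(\ell').
\]
\end{theo}

The phase transition plays no role in this statement, and several traces are no harder than one.
The difference $Z-Z^G$ is a sum of expected derivatives of the product of traces at the
\emph{Gaussian} matrix. We bound each derivative by a slightly longer Gaussian moment, by rerouting
the differentiated steps of a path through unused vertices. What remains is a sum over multigraphs,
which a generating function bounds.

\begin{remark}
Several ingredients are borrowed. The passage from high traces to extreme eigenvalues, including
the use of consecutive powers to remove the lower edge, follows Soshnikov \cite{Sos} and \cite{FP}.
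The expansion of Subsection \ref{sub:exp} is the classical Gram--Charlier series. Bounding a sum
over paths term by term by the moment of a Gaussian matrix is an idea of Bandeira and van Handel
\cite{BvH}; a Gaussian domination of this kind also appears in \cite{GLZ}. Our rerouting is a form
of the familiar operation of placing a new vertex inside a face of a map. Section \ref{sec:gauss}
adapts the quadratic form estimates of \cite{RRV,LR}. We have not found Theorem \ref{comp} or
Lemma \ref{deriv} in the literature.
\end{remark}

Section \ref{sec:core} deduces Theorem \ref{main} from Theorem \ref{comp} and a tail bound for the
Gaussian model. Section \ref{sec:term} fixes the vocabulary, and Section \ref{sec:comp} proves
Theorem \ref{comp}. The tail bound is proved in Section \ref{sec:gauss}. The only results we take
from random matrix theory are Theorem \ref{gauss} and the tridiagonal form of the Gaussian
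ensembles. Dividing $M_N$ by $\sigma$, we assume from now on that $\sigma=1$. The letters $c$ and
$C$ denote positive constants which do not depend on $N$ and may change from line to line.

\section{Core of the argument}\label{sec:core}

The three regimes are treated together. Put
\[
(\rho,n)=(\rho_\theta,N^{1/2})\ \text{ if }\theta>1,\qquad
(\rho,n)=(2,N^{2/3})\ \text{ if }\theta\le1,\qquad \xi_j=n(\lambda_j-\rho).
\]
We need one a priori estimate, for the Gaussian matrix only. Its proof is postponed to Section
\ref{sec:gauss}.

\begin{lemma}\label{tail}
Let $s_1\ge\dots\ge s_N$ be the absolute values of the eigenvalues of $M_N^G$. There are constants
$c_0,C>0$ and a random variable $\Lambda=\Lambda_N\ge0$ such that $\E e^{c_0\Lambda}\le C$ and
\[
n(s_j-\rho)\le\Lambda-c_0\sqrt j\qquad(1\le j\le N).
\]
\end{lemma}

Given $k$, let $\delta=c_0/(8k)$. Since $x\le e^{x-1}$, for every integer
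$p\in[\delta n,8\delta n]$ we have
\[
\big|\Tr(M_N^G/\rho)^p\big|\le\sum_{j\ge1}\exp\Big\{\frac p{n\rho}\big(\Lambda-c_0\sqrt j\big)\Big\}
\le Ce^{8\delta\Lambda}.
\]
Thus $Z^G$ is bounded on $[\delta n,8\delta n]^k$, and Theorem \ref{comp} gives
\begin{equation}\label{moments}
Z^G(\ell)=O(1),\qquad Z(\ell)=Z^G(\ell)+O(n/N),\qquad
\text{uniformly for }\ell\in[\delta n,4\delta n]^k .
\end{equation}

\paragraph{Proof of Theorem \ref{main}:}
Define a positive random measure on $\R$ by
\[
\mu_N=\sum_{j:\,\lambda_j\ne0}\omega_j\,\delta_{y_j},\qquad
y_j=n\log|\lambda_j/\rho|,\qquad \omega_j=\tfrac14(1+\lambda_j/\rho)^2 .
\]
The weights suppress the eigenvalues near $-\rho$. For every even $p>0$,
\begin{equation}\label{laplace}
\int e^{py/n}\,d\mu_N(y)=\tfrac14\Tr\big[(M_N/\rho)^p+2(M_N/\rho)^{p+1}+(M_N/\rho)^{p+2}\big].
\end{equation}
In the first two steps, $f\ge0$ is a continuous function with compact support.

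\medskip\noindent\textit{First step: $\E\mu_N(f)^k-\E\mu_N^G(f)^k\to0$ for every $k$.}
Consider the measure $\nu_N=e^{2\delta(y_1+\dots+y_k)}\,\E\mu_N^{\otimes k}$ on $\R^k$. By
\eqref{moments} and \eqref{laplace}, the Laplace transforms of $\nu_N$ and $\nu_N^G$ are bounded,
and differ by $O(n/N)$, on a grid of mesh $2/n$ in $[-\delta,\delta]^k$. The corners of the grid
show that $\exp\{\frac\delta2\sum|y_r|\}$ has bounded integral under both measures. Hence every
subsequence has a further subsequence along which $\nu_N$ and $\nu_N^G$ converge weakly, and their
Laplace transforms converge uniformly near the origin. The two limits then have the same Laplace
transform near the origin, so they are equal. It remains to integrate the function
$\prod_r f(y_r)e^{-2\delta y_r}$.

\medskip\noindent\textit{Second step: $\E e^{-\mu_N(f)}-\E e^{-\mu_N^G(f)}\to0$.}
An eigenvalue which contributes to $\mu_N^G(f)$ has absolute value $\rho+O(1/n)$, and its weight is
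bounded. By Lemma \ref{tail} there are at most $C(1+\Lambda)^2$ such eigenvalues. Therefore
$\E\mu_N^G(f)^k\le(Ck)^{2k}$, with $C$ independent of $k$. Along a subsequence on which all these
moments converge, the limits $m_k$ satisfy $\sum_k m_k^{-1/(2k)}=\infty$. By Carleman's criterion
for the half-line, they determine a unique law on $[0,\infty)$. By the first step, $\mu_N(f)$ and
$\mu_N^G(f)$ both converge to this law along the subsequence. The claim follows.

\medskip\noindent\textit{Third step: the largest eigenvalues.}
Take $k=1$ in \eqref{moments} and an even integer $p\sim2\delta n$. Then $S=\Tr(M_N/\rho)^p$ has
bounded expectation. Consequently, for both ensembles,
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{N\to\infty}\P(\xi_1>R)=0,\qquad
\limsup_{N\to\infty}\E\,\#\{j:|\lambda_j|\ge\rho-R/n\}<\infty\quad\text{for each }R.
\end{equation}
Let $g\ge0$ be continuous with compact support, and put $f(y)=g(\rho y)$. Only eigenvalues with
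$|\lambda_j|=\rho+O(1/n)$ contribute to $\mu_N(f)$ or to $\sum_jg(\xi_j)$. The positive ones have
$\omega_j=1+O(1/n)$ and $\rho y_j=\xi_j+O(1/n)$. The negative ones have $\omega_j=O(n^{-2})$ and
$g(\xi_j)=0$. So \eqref{tight} gives $\E|\mu_N(f)-\sum_jg(\xi_j)|\to0$, and the second step yields
\begin{equation}\label{functional}
\E e^{-\sum_jg(\xi_j)}-\E e^{-\sum_jg(\xi_j^G)}\longrightarrow0 .
\end{equation}
By the first part of \eqref{tight}, this remains true for every bounded continuous $g\ge0$ which
vanishes near $-\infty$.

Now fix $t_1,\dots,t_k\in\R$ and $\varepsilon>0$. Choose continuous functions $g_r$ with
$1_{(t_r,\infty)}\le g_r\le1_{(t_r-\varepsilon,\infty)}$, and let $V_r=\sum_jg_r(\xi_j)$. The
nonnegative vectors $(V_r)_{r\le k}$ and $(V_r^G)_{r\le k}$ are tight by \eqref{tight}. By
\eqref{functional}, applied to nonnegative combinations of the $g_r$, they have the same limit laws
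along subsequences. Moreover
\[
\{\xi_r\le t_r-\varepsilon\}\subset\{V_r\le r-1\}\subset\{V_r<r\}\subset\{\xi_r\le t_r\}.
\]
The second event is given by a closed condition and the third by an open one. The portmanteau
theorem therefore gives
\[
\P(\xi_r\le t_r-\varepsilon\text{ for all }r\le k)\le\P(\xi_r^G\le t_r\text{ for all }r\le k)+o(1),
\]
and the same inequality with the two ensembles exchanged. Hence, whenever $(\xi_r^G)_{r\le k}$
converges in distribution, $(\xi_r)_{r\le k}$ converges to the same limit. Theorem \ref{gauss}
completes the proof. $\square$

\section{Terminology: paths, tags and multigraphs}\label{sec:term}

Fix $\ell$, and regard
\[
F(X)=\prod_{r=1}^k\Tr(X/\rho)^{\ell_r}
\]
as a polynomial in $N^2$ independent variables $X_{ij}$. We write
$\partial_{ij}=\partial/\partial X_{ij}$.

\begin{definition}
A \emph{path} of lengths $\ell$ is a $k$-tuple of closed walks on $\{1,\dots,N\}$, of lengths
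$\ell_1,\dots,\ell_k$, each with a specified starting point. Each of its $L$ steps $i\to j$ has two
\emph{ends}: a tail with label $i$ and a head with label $j$. A \emph{tagged path} is a path in
which $K$ distinct steps carry the tags $1,\dots,K$. The \emph{weight} of a path, tagged or not, is
the expectation of the product of the entries $(M_N^G)_{ij}$ over its untagged steps $i\to j$.
\end{definition}

Thus $\rho^LZ^G(\ell)$ is the total weight of the paths of lengths $\ell$. Likewise
$\rho^L\,\E\,\partial_{i_1j_1}\cdots\partial_{i_Kj_K}F(M_N^G)$ is the total weight of the tagged
paths in which the step with tag $s$ is $i_s\to j_s$, for each $s$.

Weights are computed by Wick's formula, which sums over the ways to pair some of the untagged
steps. An unpaired step contributes its mean $\theta/N$. A pair of steps $i\to j$, $i'\to j'$
contributes
\begin{equation}\label{wick}
\frac1N\big(\delta_{ij'}\delta_{ji'}+1_{\beta=1}\,\delta_{ii'}\delta_{jj'}\big).
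\end{equation}
In particular, \emph{all weights are nonnegative}.

\begin{definition}
A multigraph $\Gamma$ on $\{1,\dots,N\}$ assigns a multiplicity $q_e\ge0$ to every edge
$e=\{i,j\}$, $i\le j$. Its \emph{size} is $K=\sum_eq_e$. Its degrees are denoted by $d_i$, loops
being counted twice. We call $\Gamma$ \emph{admissible} if $q_e\ne1$ for every loop and
$q_e\notin\{1,2,3\}$ for every other edge. For $B>0$, and with the convention $0^0=1$, we put
\[
w_B(\Gamma)=\prod_{e:\,q_e>0}\Big(\frac B{Nq_e}\Big)^{q_e/2}\ \prod_{i=1}^Nd_i^{\,d_i/2}.
\]
\end{definition}

\section{Comparison of $\E\prod_r\Tr M_N^{\ell_r}$ for $L\le cN$}\label{sec:comp}

Theorem \ref{comp} rests on two lemmas, which are proved in Subsections \ref{sub:deriv} and
\ref{sub:graphs}.

\begin{lemma}\label{deriv}
Let $1\le K\le L\le N/4$, and let $d_i$ be the number of occurrences of $i$ in the list
$i_1,j_1,\dots,i_K,j_K$. Then
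\[
0\le\E\,\partial_{i_1j_1}\cdots\partial_{i_Kj_K}F(M_N^G)\le
\frac{4L}N\,Z^*\,(8k\rho)^K\prod_id_i^{\,d_i/2}.
\]
\end{lemma}

\begin{lemma}\label{graphs}
For every $B>0$ there are $c,C>0$ such that the sum of $w_B(\Gamma)$ over the admissible
multigraphs of size at most $cN$ is at most $C$.
\end{lemma}

\subsection{Expansion around the Gaussian law}\label{sub:exp}

\paragraph{Proof of Theorem \ref{comp}:}
For an edge $e=\{i,j\}$ with $i<j$, and for a loop $e=\{i,i\}$, define respectively
\[
\phi_e(z)=\frac{\E\exp(z_{ij}W_{ij}+z_{ji}W_{ji})}{\E\exp(z_{ij}W^G_{ij}+z_{ji}W^G_{ji})},
\qquad
\phi_e(z)=\frac{\E\exp(z_{ii}W_{ii})}{\E\exp(z_{ii}W^G_{ii})}.
\]
Each denominator is the exponential of a quadratic form. By (iv), $\phi_e$ is therefore entire and
bounded by $Ce^{CR^2}$ on the polydisc of radius $R$. Cauchy's estimate with $R=\sqrt q$ shows that
each Taylor coefficient of total degree $q\ge1$ has modulus at most $(C/q)^{q/2}$. There are at
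most $q+1\le2^q$ such coefficients. The constant term is $1$. By (i)--(iii), the terms of degree
$1$ vanish, and so do those of degrees $2$ and $3$ if $e$ is not a loop.

Taylor's formula reads $F(A_N+Y)=[\exp(\sum Y_{ij}\partial_{ij})F](A_N)$. Apply it to
$Y=W_N/\sqrt N$ and to $Y=W_N^G/\sqrt N$, and take expectations. By independence,
\begin{equation}\label{gc}
\E F(M_N)=\E\Big[\Big(\prod_e\phi_e\big(\partial/\sqrt N\big)F\Big)(M_N^G)\Big].
\end{equation}
This is an identity between finite sums, since derivatives of $F$ of order greater than $L$ vanish.

Expand the product in \eqref{gc}, and let $q_e$ be the degree of the term taken from $\phi_e$. Only
admissible multigraphs $(q_e)$ occur, and the empty one gives $Z^G(\ell)$. Lemma \ref{deriv} bounds
all the other terms, so that
\[
|Z(\ell)-Z^G(\ell)|\le\frac{4L}N\,Z^*\sum_{\Gamma\text{ admissible},\ 1\le K\le L}w_B(\Gamma)
\]
for some $B$ depending only on $k$, $\rho$ and $\kappa$. By Lemma \ref{graphs} the last sum is
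bounded when $L\le cN$. $\square$

\subsection{Gaussian derivatives}\label{sub:deriv}

\paragraph{Proof of Lemma \ref{deriv}:}
Let $\mathcal S=\{1,\dots,K\}\times\{\text{tail},\text{head}\}$ index the ends of the tagged steps.
The list $i_1,j_1,\dots,i_K,j_K$ is a labelling $u:\mathcal S\to\{1,\dots,N\}$, and we denote the
expected derivative by $D(u)$. By a \emph{matching} we mean a set of disjoint pairs in
$\mathcal S$, not necessarily covering $\mathcal S$. In the complex case we require each pair to
consist of a head and a tail. We write $u\sim\alpha$ if $u$ is constant on each pair of the
matching $\alpha$.

\medskip\noindent\textit{First step: dependence on the labels.}
We claim that
\begin{equation}\label{Q}
D(u)=\sum_{\alpha:\ u\sim\alpha}Q(\alpha),
\end{equation}
where the numbers $Q(\alpha)\ge0$ do not depend on $u$.

Fix the positions of the tagged steps. Fix also one term of Wick's formula, that is, a partial
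pairing of the untagged steps and, for each pair, one of the products of Kronecker symbols in
\eqref{wick}. Form a graph on the $2L$ ends as follows. Link the head of each step to the tail of
the next step of its closed walk, and link two ends if a Kronecker symbol identifies their labels.
Every end has one or two links, and the ends of tagged steps have only one. The components are thus
cycles and chains, and ends of tagged steps occur only as extremities of chains.

The labels must be constant on each component. When we sum over them, a component gives the factor
$N$ if it contains no element of $\mathcal S$, the factor $1$ if it contains one, and the factor
$1_{u(a)=u(b)}$ if it contains two elements $a,b$. These pairs $\{a,b\}$ form a matching $\alpha$.
Indeed, in the complex case every link joins a head to a tail, and a chain has an odd number of
links because it begins and ends with links of the first kind. All remaining factors are
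nonnegative and independent of $u$. Collecting the terms with the same $\alpha$ proves \eqref{Q}.

A set of $d$ points carries at most $2^dd^{d/2}$ families of disjoint pairs. Hence \eqref{Q} has at
most $4^K\prod_id_i^{\,d_i/2}$ terms, and it suffices to show that, for every matching $\alpha$,
\begin{equation}\label{Qbound}
Q(\alpha)\le\frac{4L}N\,(2k\rho)^KZ^*.
\end{equation}

\medskip\noindent\textit{Second step: reduction to distinct labels.}
Extend $\alpha$ to a matching $\bar\alpha$ which covers $\mathcal S$. In the complex case this is
possible because $\alpha$ leaves as many heads as tails uncovered. If we glue the $K$ tagged steps
end to end according to $\bar\alpha$, they form a certain number $p\ge1$ of closed polygons. We
allow polygons with one or two sides.

Let $U$ be the set of labellings which are constant on each of the $K$ pairs of $\bar\alpha$ and
take different values on different pairs. There are at least $(N/2)^K$ of them. Each $u\in U$
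satisfies $u\sim\alpha$, so that $Q(\alpha)\le D(u)$ by \eqref{Q}. Therefore
\begin{equation}\label{average}
(N/2)^KQ(\alpha)\le\sum_{u\in U}D(u)=\rho^{-L}\,\Omega,
\end{equation}
where $\Omega$ is the total weight of the tagged paths whose tagged ends carry a labelling in $U$.

\medskip\noindent\textit{Third step: rerouting.}
Take such a tagged path $\mathcal P$. Choose distinct vertices $o_1,\dots,o_p$ which it does not
visit, one for each polygon. Since $L+p\le N/2$, there are at least $(N/2)^p$ choices. Replace each
tagged step $i\to j$ of the $h$-th polygon by the two untagged steps
\[
i\to o_h\to j .
\]
We obtain a path $\mathcal P'$ without tags. Its lengths $\ell'$ satisfy
$\ell_r\le\ell'_r\le2\ell_r$ and $\sum_r\ell_r'=L+K$, which leaves at most $k^K$ possibilities for
$\ell'$.

A pair of $\bar\alpha$ with label $i$, lying on the $h$-th polygon, gives two new steps along the
edge $\{i,o_h\}$. In the complex case they have opposite directions. These $K$ edges are distinct,
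and no other step of $\mathcal P'$ uses them. By independence each of them multiplies the weight by
$\E|(M_N^G)_{io_h}|^2\ge1/N$. Thus
\[
\text{weight}(\mathcal P')\ge N^{-K}\,\text{weight}(\mathcal P).
\]

Next, a given $\mathcal P'$ comes from at most $(L+K)^p\le(2L)^p$ choices of
$(\mathcal P,o_1,\dots,o_p)$. To see this, specify for each $h$ the position in $\mathcal P'$ of
the visit to $o_h$ produced by the lowest tag of the $h$-th polygon. These $p$ positions determine
the vertices $o_h$. Deleting all visits to them restores the original path and shows which of its
steps were tagged. Finally, two ends of tagged steps have the same label exactly when $\bar\alpha$
pairs them. So we recover all the tags by going round each polygon from its lowest tag.

We now sum over $(\mathcal P,o_1,\dots,o_p)$. Since all weights are nonnegative,
\[
(N/2)^p\,N^{-K}\,\Omega\le(2L)^p\,k^K\rho^{L+K}Z^*.
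\]
With \eqref{average}, this gives $Q(\alpha)\le(4L/N)^p(2k\rho)^KZ^*$. As $p\ge1$ and $4L\le N$, we
obtain \eqref{Qbound}. $\square$

\subsection{The sum over multigraphs}\label{sub:graphs}

\paragraph{Proof of Lemma \ref{graphs}:}
For $y\ge0$ we have
\[
1+\sum_{q\ge2}(y/q)^{q/2}\le1+3(e^y-1)\le e^{3y},
\]
because the term $q=2p$ is at most $y^p/p!$ and the term $q=2p+1$ is at most
$y^p/p!+y^{p+1}/(p+1)!$. Apply this to each edge $\{i,j\}$ with $y=Bx_i^2x_j^2/N$, where
$x_1,\dots,x_N\ge0$ are arbitrary. Multiplying over the edges, we find
\[
\sum_{\Gamma\text{ admissible}}\ \prod_{e:\,q_e>0}\Big(\frac B{Nq_e}\Big)^{q_e/2}
\prod_ix_i^{d_i(\Gamma)}\le\exp\Big\{\frac{3B}N\Big(\sum_ix_i^2\Big)^2\Big\}.
\]
Fix a degree sequence $(d_i)$ of sum $2K>0$. Keep only the multigraphs with these degrees, and
choose $x_i^2=d_i\sqrt{N/K}$. The inequality becomes
\begin{equation}\label{fixeddeg}
\sum_{\Gamma\text{ admissible with degrees }(d_i)}w_B(\Gamma)\le e^{12BK}(K/N)^{K/2}.
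\end{equation}

Suppose now that $\Gamma$ is admissible, of size $K\le N$, nonempty, and connected once its
isolated vertices are discarded. Then $K\ge2$. The edges of a spanning tree have multiplicity at
least $4$, so $\Gamma$ has at most $v=\lfloor K/4\rfloor+1$ non-isolated vertices. The number of
possible degree sequences is therefore at most
\[
\binom Nv\binom{2K+v-1}{v-1}\le C^K(N/K)^v .
\]
By \eqref{fixeddeg}, the sum of $w_B$ over these connected multigraphs of size $K$ is at most
\[
C^K(K/N)^{K/2-\lfloor K/4\rfloor-1}.
\]
The exponent is nonnegative for $K\ge2$ and at least $K/8$ for $K\ge8$. If $c$ is small enough, the
sum of these bounds over $2\le K\le cN$ is thus at most a constant $C'$. Since $w_B$ is
multiplicative over connected components, the sum in the lemma is at most $e^{C'}$. $\square$

\section{The tail bound for the Gaussian model}\label{sec:gauss}

\paragraph{Proof of Lemma \ref{tail}:}
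In this proof $\Lambda$ stands for a nonnegative random variable with $\E e^{c\Lambda}\le C$, which
may change from line to line.

\medskip\noindent\textit{First case: the upper edge for $\theta\le1$.}
By invariance and Householder reduction (\cite{Tr,DE}, and \cite[Section 1]{BV} for the deformed
matrix), the spectrum of $M_N^G$ has the same law as that of $T+\theta e_1e_1^{\mathsf T}$. Here
$T$ is symmetric and tridiagonal, with independent entries
\[
a_i=T_{ii}\sim\mathcal N\big(0,2/(\beta N)\big),\qquad
b_i=T_{i,i+1}\sim\chi_{\beta(N-i)}/\sqrt{\beta N}.
\]
We extend the sequences $a$ and $b$, and all vectors $x\in\R^N$, by zeros. Put
\[
\mathcal E(x)=\sum_{i\ge1}\Big((x_{i+1}-x_i)^2+\frac iN\,x_i^2\Big).
\]

We begin with the mean of $T$. For $i\le N$ we have $0\le\E b_i\le\sqrt{1-i/N}\le1-\frac i{2N}$.
It follows that
\[
2(\E b_i)\,x_ix_{i+1}\le\Big(1-\frac i{2N}\Big)(x_i^2+x_{i+1}^2)-\frac14(x_{i+1}-x_i)^2,
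\]
as one checks by replacing $\E b_i$ with its two extreme values $0$ and $1-\frac i{2N}\ge\frac12$.
Summing over $i$ and adding $\theta x_1^2\le x_1^2$, we get
\begin{equation}\label{mean}
\langle x,(\E T+\theta e_1e_1^{\mathsf T})x\rangle\le2\|x\|^2-\tfrac14\mathcal E(x).
\end{equation}

For the fluctuations, let $m=\lceil N^{1/3}\rceil$ and $I_h=\{hm+1,\dots,(h+1)m\}$ for $h\ge0$. Let
$\eta$ be either of the sequences $a$ and $b-\E b$. Let $\Delta_h$ be the largest absolute value of
the sum of $\eta$ over an initial segment of $I_h$, taken over both choices. Gaussian concentration
gives $\E e^{t\eta_i}\le e^{t^2/N}$. By Doob's inequality, $\P(\Delta_h>t)\le4e^{-Nt^2/(4m)}$, and
hence $\E\exp(cN^{2/3}\Delta_h^2)\le C$. Summation by parts gives, for any sequence $y$,
\[
\Big|\sum_{i\in I_h}\eta_iy_i\Big|\le
\Delta_h\Big(\frac1m\sum_{i\in I_h}|y_i|+2\sum_{i,\,i+1\in I_h}|y_{i+1}-y_i|\Big).
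\]
We use this with $y_i=x_i^2$ and with $y_i=x_ix_{i+1}$. Write
$X_h^2=\sum_{i\in I_h}(x_i^2+x_{i+1}^2)$ and $Y_h^2=\sum_{i\in I_h}(x_{i+1}-x_i)^2$. By the
Cauchy--Schwarz inequality, the contribution of $I_h$ to $\langle x,(T-\E T)x\rangle$ is at most
\[
C\Delta_h\big(X_h^2/m+X_hY_h\big)\le\tfrac18Y_h^2+C_1\big(\Delta_h^2+m^{-2}\big)X_h^2 .
\]
Set $\Lambda=\max_{h\ge0}\big(C_1N^{2/3}(\Delta_h^2+m^{-2})-h/16\big)$. Then
$\E e^{c\Lambda}\le\sum_hCe^{-ch/16}\le C$. For $i\in I_h$ we have $hN^{-2/3}\le i/N$, and so
$C_1(\Delta_h^2+m^{-2})\le\Lambda N^{-2/3}+\frac i{16N}$. Summing over $h$ and adding \eqref{mean},
we obtain
\begin{equation}\label{form}
\langle x,(T+\theta e_1e_1^{\mathsf T})x\rangle\le
\big(2+2\Lambda N^{-2/3}\big)\|x\|^2-\tfrac18\mathcal E(x).
\end{equation}

Now let $1\le j<N$ and $p=\lceil(N/j)^{1/3}\rceil$. If $x_p=x_{2p}=\dots=x_{jp}=0$, then
\[
\sum_{i\le jp}x_i^2\le p^2\sum_i(x_{i+1}-x_i)^2,\qquad
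\sum_{i>jp}x_i^2\le\frac N{jp}\sum_i\frac iN\,x_i^2 .
\]
Thus $\|x\|^2\le4(N/j)^{2/3}\mathcal E(x)$ on a subspace of codimension at most $j$. By
\eqref{form} and the min-max principle, $N^{2/3}(\lambda_{j+1}^G-2)\le2\Lambda-j^{2/3}/32$. This
also holds for $j=0$, directly from \eqref{form}. After a change of $\Lambda$ we conclude that
\begin{equation}\label{upper}
n(\lambda_j^G-\rho)\le\Lambda-c\sqrt j\qquad(1\le j\le N).
\end{equation}

\medskip\noindent\textit{Second case: the upper edge for $\theta>1$.}
By interlacing and the first case with $\theta=0$, we have $\lambda_j^G\le2+\Lambda N^{-2/3}$ for
$j\ge2$. Since $n(\rho-2)\ge c\sqrt j$, this gives \eqref{upper} for $j\ge2$. The variable
$\sqrt N(\lambda_1^G-\rho)$ is a $\sqrt2$-Lipschitz function of independent standard Gaussians, and
its median is bounded by Theorem \ref{gauss}. Gaussian concentration then gives \eqref{upper} for
$j=1$.

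\medskip\noindent\textit{Conclusion.}
As $A_N$ is positive semidefinite, $-\lambda^G_{N+1-j}$ is at most the $j$-th largest eigenvalue of
$-W_N^G/\sqrt N$. This matrix has the law of $W_N^G/\sqrt N$. The first case with $\theta=0$,
together with $n(\rho-2)\ge c\sqrt j$ when $\theta>1$, shows that $-\lambda^G_{N+1-j}$ also
satisfies the bound \eqref{upper}. Finally
$s_j\le\max\big(\lambda^G_{\lceil j/2\rceil},-\lambda^G_{N+1-\lceil j/2\rceil}\big)$, and the lemma
follows. $\square$

\begin{thebibliography}{99}

\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e,
Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices,
\emph{Ann. Probab.} \textbf{33}: 1643--1697 (2005).

\bibitem{BvH} A. S. Bandeira and R. van Handel,
Sharp nonasymptotic bounds on the norm of random matrices with independent entries,
\emph{Ann. Probab.} \textbf{44}: 2479--2506 (2016).

\bibitem{BV} A. Bloemendal and B. Vir\'ag,
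Limits of spiked random matrices I,
\emph{Probab. Theory Related Fields} \textbf{156}: 795--825 (2013).

\bibitem{BH} P. Bourgade and J. Huang,
Loop equations characterize random matrix statistics,
arXiv:2607.07617 (2026).

\bibitem{CDF} M. Capitaine, C. Donati-Martin and D. F\'eral,
The largest eigenvalues of finite rank deformation of large Wigner matrices: convergence and
nonuniversality of the fluctuations,
\emph{Ann. Probab.} \textbf{37}: 1--47 (2009).

\bibitem{DE} I. Dumitriu and A. Edelman,
Matrix models for beta ensembles,
\emph{J. Math. Phys.} \textbf{43}: 5830--5847 (2002).

\bibitem{EYY} L. Erd\H{o}s, H.-T. Yau and J. Yin,
Rigidity of eigenvalues of generalized Wigner matrices,
\emph{Adv. Math.} \textbf{229}: 1435--1515 (2012).

\bibitem{FS} O. N. Feldheim and S. Sodin,
A universality result for the smallest eigenvalues of certain sample covariance matrices,
\emph{Geom. Funct. Anal.} \textbf{20}: 88--123 (2010).

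\bibitem{FP} D. F\'eral and S. P\'ech\'e,
The largest eigenvalue of rank one deformation of large Wigner matrices,
\emph{Comm. Math. Phys.} \textbf{272}: 185--228 (2007).
Theorem numbers refer to arXiv:math/0605624.

\bibitem{GLZ} R. Geng, D.-Z. Liu and G. Zou,
Outliers for deformed inhomogeneous random matrices,
arXiv:2407.12182 (2024).

\bibitem{KY} A. Knowles and J. Yin,
The isotropic semicircle law and deformation of Wigner matrices,
\emph{Comm. Pure Appl. Math.} \textbf{66}: 1663--1749 (2013).

\bibitem{Kw} H.-G. Kwak,
Operator limits of random matrices: edge universality and sharp approximations,
arXiv:2610.35808 (2026).

\bibitem{LR} M. Ledoux and B. Rider,
Small deviations for beta ensembles,
\emph{Electron. J. Probab.} \textbf{15}: 1319--1343 (2010).

\bibitem{LZ} D.-Z. Liu and G. Zou,
Edge universality for inhomogeneous random matrices,
arXiv:2508.17838 (2025).

\bibitem{Pe} S. P\'ech\'e,
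The largest eigenvalue of small rank perturbations of Hermitian random matrices,
\emph{Probab. Theory Related Fields} \textbf{134}: 127--173 (2006).

\bibitem{RRV} J. A. Ram\'irez, B. Rider and B. Vir\'ag,
Beta ensembles, stochastic Airy spectrum, and a diffusion,
\emph{J. Amer. Math. Soc.} \textbf{24}: 919--944 (2011).

\bibitem{SS1} Ya. Sinai and A. Soshnikov,
Central limit theorem for traces of large random symmetric matrices with independent matrix
elements,
\emph{Bol. Soc. Brasil. Mat. (N.S.)} \textbf{29}: 1--24 (1998).

\bibitem{SS2} Ya. Sinai and A. Soshnikov,
A refinement of Wigner's semicircle law in a neighborhood of the spectrum edge for random symmetric
matrices,
\emph{Funct. Anal. Appl.} \textbf{32}: 114--131 (1998).

\bibitem{Sos} A. Soshnikov,
Universality at the edge of the spectrum in Wigner random matrices,
\emph{Comm. Math. Phys.} \textbf{207}: 697--733 (1999).

\bibitem{Tr} H. F. Trotter,
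Eigenvalue distributions of large Hermitian matrices; Wigner's semi-circle law and a theorem of
Kac, Murdock, and Szeg\H{o},
\emph{Adv. Math.} \textbf{54}: 67--82 (1984).

\end{thebibliography}
\end{document}
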